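# Resistivity Saturation in the Hubbard Model Without Kinetic Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The resistivity of dilute lattice fermions saturates at strong repulsion, an effect so far explained by a two-body Boltzmann model. We prove that the effect is a property of the full Hubbard Hamiltonian. In any dimension, at any temperature, and at any filling except one half, the real resistivity averaged over a frequency window is bounded independently of the interaction strength $U$. At low filling $n$ we determine the averaged dissipation rate itself. It equals a two-body expression with an error of order $n^{3/2}t^2/\lambda$, uniformly in $U$, where $t$ is the tunneling energy and $\lambda$ the width of the window. In two or more dimensions and for $\sqrt n\,t\ll\lambda\ll t$, this expression reduces to the lattice $\mathcal T$-matrix formula. Neither result uses a kinetic equation or an assumed distribution function.

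*Introduction.* Optical lattices make it possible to measure a resistivity caused by interactions alone [1,2]. Corapi *et al.* [3] recently found that the current dissipation rate of a dilute Hubbard metal levels off when $U$ greatly exceeds $t$. They traced this to the unitarity bound on two-body scattering in a lattice. Their calculation, made for $n\lesssim0.1$, assumes a Boltzmann equation and a rigidly displaced equilibrium distribution. It carries no error estimate, and they left higher densities and lower dimensions open.

Strong-coupling transport has also been studied with high-temperature moments [4], numerics on small clusters [5,6], and a controlled expansion for a modified dispersion [7]. The $f$-sum rule bounds the resistivity once a spectral shape is assumed [8], and the weights of the Hubbard bands are known order by order in $t/U$ [9,10]. In continuum gases, formal virial expansions reproduce kinetic theory [11,12]. A rigorous treatment of collisional damping exists for weakly coupled spinless fermions in $d\geq4$ [13]. To our knowledge, no earlier result bounds the resistivity of the Hubbard model uniformly in $U$.

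Here we prove such a bound throughout the doped phase diagram. We then derive the dissipation rate of Ref. [3] from the many-body Kubo formula, with a remainder that stays small as $U\to\infty$. Both results concern the resistivity at a finite frequency resolution.

*Averaged resistivity.* Let $H=H_t+UD$, where $H_t$ is nearest-neighbor tunneling, $D=\sum_xn_{x\uparrow}n_{x\downarrow}$, and $U\ge0$. The lattice $\Lambda$ is a $d$-dimensional cube with even side $L$ and open boundaries. The state is grand canonical, with temperature $T=1/\beta$, fugacity $z$, and filling $n$ per spin state. We set $\hbar$ and the lattice period to one, and also $t=1$ wherever $t$ is not shown.

Write $\mathcal L=[H,\,\cdot\,]$. For number-conserving operators, the Kubo–Mori product per site [14] is

$$(A,B)=\frac1{|\Lambda|}\sum_{a,b}\frac{p_b-p_a}{E_a-E_b}\,A_{ab}^*B_{ab},$$

where $p_a$ are the Gibbs weights. The operator $\mathcal L$ is self-adjoint in this product, and

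$$(\mathcal LA,B)=\frac{\langle[A^\dagger,B]\rangle}{|\Lambda|},\qquad \|A\|_\beta^2\equiv(A,A)\le\frac{\beta\langle A^\dagger A+AA^\dagger\rangle}{2|\Lambda|}.\tag{1}$$

The current is $J=i\mathcal LX$, with $X=\sum_{x,\sigma}x_1n_{x\sigma}$. The conductivity at complex frequency $s=\lambda-i\omega$ is $\sigma(s)=(J,(s-i\mathcal L)^{-1}J)$. Its $f$-sum is $K=(J,J)=-\langle H_t\rangle/(d|\Lambda|)$, which is the particle density divided by the effective mass.

Since $\sigma$ has positive real part, $\rho=1/\sigma$ obeys a dispersion relation [14,15]. At $s=\lambda$ it reads

$$\Gamma(\lambda)\equiv K\rho(\lambda)-\lambda=K\int\frac{d\omega}{\pi}\,\frac{\lambda}{\lambda^2+\omega^2}\,\mathrm{Re}\,\rho(\omega),\tag{2}$$

where $\mathrm{Re}\,\rho(\omega)$ is the boundary value at real frequency, a positive measure. Thus $\Gamma(\lambda)/K$ is the real resistivity averaged over a window of half-width $\lambda$. For a Drude metal, $\Gamma(\lambda)$ equals the current dissipation rate at every $\lambda$.

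*Variational bound.* We have $\sigma(\lambda)=(J,(\lambda+\mathcal L^2/\lambda)^{-1}J)$. The Cauchy–Schwarz inequality therefore gives, for any operator $f$,

$$\rho(\lambda)\le\frac{\lambda\|f\|_\beta^2+\lambda^{-1}\|\mathcal Lf\|_\beta^2}{|(J,f)|^2}.\tag{3}$$

This is an operator form of the variational principle of transport theory [16,17]. The choice $f=J$ is useless at strong coupling, because $\mathcal LJ$ is of order $U$.

We decompose $J=J_0+J_++J_-$, with $[D,J_m]=mJ_m$, and dress the position operator as in the $t/U$ expansion [9,10,18]:

$$G=\frac iU(J_+-J_-),\qquad f=i\mathcal L(X+G)=J_0+i[H_t,G].\tag{4}$$

The local terms of $\mathcal Lf$ now stay bounded as $U\to\infty$. Moreover, $f$ is an exact time derivative, so Eq. (1) turns every quantity in Eq. (3) into a local equal-time average. No assumption about correlation lengths or ordering is needed.

*Resistivity saturation.* Let $w=n(1-2n)$ and $\eta=\min(1,t/T)$. Fillings above one half follow from particle–hole symmetry.

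**Theorem 1.** *There are constants $c,C>0$, depending only on $d$, such that for all $L$, $U\ge0$, $T>0$, $0<n<\frac12$, and $0<\lambda\le t$,*

$$c\,\eta w\,t\le K\le C\eta\,t,\qquad \Gamma(\lambda)\le\frac{C}{w^5}\frac{t^2}{\lambda}.\tag{5}$$

*At fixed $n$, $T$, and $\lambda$, the dependence on filling disappears at strong coupling:*

$$\limsup_{U\to\infty}\,\sup_L\,\Gamma(\lambda)\le C\,t^2/\lambda .\tag{6}$$

The proof is in the End Matter. At every filling $n\neq\frac12$, the dissipation rate is bounded over the entire $(U,T)$ plane, including the degenerate regime. The averaged resistivity $\Gamma/K$ is bounded in $U$ and grows at most linearly in $T$. At half filling, by contrast, $K\to0$ as $U\to\infty$, and $\rho(\lambda)\ge\lambda/K$ diverges.

*Dilute limit.* At low filling we can compute $\Gamma$. An opposite-spin pair with total quasimomentum $P$ has free energy and current

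$$E_q=\varepsilon_q+\varepsilon_{P-q},\qquad j_q=\partial_1\varepsilon_q+\partial_1\varepsilon_{P-q},$$

where $\varepsilon_q=-2\sum_\alpha\cos q_\alpha$. Its Hamiltonian is $H_P=\hat E+U|0\rangle\langle0|$, where $\hat E$ multiplies by $E_q$ and $|0\rangle$ is the state with both atoms on one site. With $\dot J=i[H_P,J]$, define

$$B(\lambda)=\int_P\iint dE\,dE'\,\frac{e^{-\beta E}-e^{-\beta E'}}{E'-E}\,\frac{\lambda\,\mathrm{Tr}[\delta(E-H_P)\dot J\,\delta(E'-H_P)\dot J]}{\lambda^2+(E-E')^2}.\tag{7}$$

Momentum integrals are Brillouin-zone averages. Let $\mathcal Z=4I_1(2\beta)I_0(2\beta)^{2d-1}$, where $I_k$ are modified Bessel functions.

**Theorem 2.** *There are constants $n_0,C>0$, depending only on $d$ and $T/t$, such that in the thermodynamic limit, for all $n<n_0$, $U\ge0$, and $\sqrt n\,t\le\lambda\le t$,*

$$\left|\Gamma(\lambda)-nt\,\frac{B(\lambda)}{\mathcal Z}\right|\le C\,\frac{n^{3/2}t^2}{\lambda},\qquad 0\le B(\lambda)\le C.\tag{8}$$

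*For $d\ge2$ and each $U$,*

$$\lim_{\lambda\to0}\frac{B(\lambda)}{\mathcal Z}=C_\Gamma\equiv\frac{\pi\beta}{\mathcal Z}\int_{P,q,q'}e^{-\beta E_q}\,|\mathcal T(P,E_q)|^2\,\delta(E_q-E_{q'})\,(j_q-j_{q'})^2 .\tag{9}$$

*Here $\mathcal T^{-1}=U^{-1}-\mathcal D$ and $\mathcal D(P,E)=\int_q(E+i0-E_q)^{-1}$.*

The proof is in the Supplemental Material. It dresses the current with exact two-body scattering and bounds the three-body residual.

Equation (9) is the symmetrized collision integral of Ref. [3] for a uniform, nondegenerate, tight-binding gas. That formula is therefore the exact limit of $\Gamma/nt$ as $n\to0$ with $\sqrt n\,t\ll\lambda\ll t$. The lattice-unitarity inequality $|\mathcal T|\le1/|\mathrm{Im}\,\mathcal D|$ then bounds the true many-body rate in this window. By dominated convergence, $C_\Gamma$ tends to a finite positive value as $U\to\infty$.

Narrower windows are also constrained. Equation (2) shows that $\lambda\Gamma(\lambda)$ increases with $\lambda$, so $\Gamma(\lambda)\le Cn^{3/2}t^2/\lambda$ for all $\lambda\le\sqrt n\,t$. The fraction of the $f$-sum at $|\omega|>\lambda$ is at most $2(1-\lambda\sigma/K)\le2\Gamma/\lambda$. The Drude peak of the dilute gas thus has width at most of order $n^{3/4}t$, however large $U$ is.

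*Conclusion.* We have shown that the averaged resistivity of the doped Hubbard model stays bounded at arbitrarily strong repulsion, and that two-body lattice scattering gives its exact dilute limit.

The results have limits. They do not determine the dc resistivity, which would require $\lambda\ll nt$. Theorem 1 bounds $\Gamma$ only from above, its constants are not optimized, and the power $w^{-5}$ is probably not sharp. We have also omitted the trap and the longer-range tunneling of the experiment. Extending Theorem 2 down to $\lambda\sim nt$ would require control of repeated collisions among many atoms.

## End Matter

*Local estimates.* In this part, constants depend only on $d$. Let $|A|^2=\frac12\langle A^\dagger A+AA^\dagger\rangle$, which is at most the squared operator norm $\|A\|^2$. Equation (1) and the Cauchy–Schwarz inequality give

$$|\langle[A^\dagger,B]\rangle|\le\min\{2|A||B|,\ \beta|\mathcal LA||B|,\ \beta|A||\mathcal LB|\}.\tag{10}$$

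Suppose that $A$ is local, $\|A\|\le C$, and $[D,A]=mA$ with $m\ne0$. Then $mUA=\mathcal LA-[H_t,A]$. Taking the expectation of this identity, or its product with $A$, gives

$$|\langle A\rangle|\le C/U,\qquad|\Lambda|\,\|A\|_\beta^2\le C(1+\beta)/U.\tag{11}$$

Write $J$, $G$, and $f$ as sums over bonds $b$ along the first axis. For $U\ge1$, Eq. (4) shows that $f_b$ and $\mathcal Lf_b$ have norm $O(1)$, while $G_b$ and $f_b-J_{0,b}$ have norm $O(1/U)$.

Only overlapping terms contribute to a commutator. In a commutator with a local number-conserving operator, $X$ can be replaced by its restriction to that operator's support, with the origin placed there. This restriction and its image under $\mathcal L$ have norm $O(1)$.

By Eq. (1), the quantities $(J,f)$, $(f-J,f)$, and $\|\mathcal Lf\|_\beta^2$ are the expectations per site of $-i[X,f]$, $-i[G,f]$, and $[f,\mathcal Lf]$. Applying Eq. (10) term by term, we find

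$$(J,f)=K_0+O(\eta/U),\qquad\|f\|_\beta^2=K_0+O(\eta/U),\qquad\|\mathcal Lf\|_\beta^2\le C\eta.\tag{12}$$

Here $K_0=(J,J_0)=-\sum_b\langle h_b^0\rangle/|\Lambda|$, and $h_b^0$ is the $D$-conserving part of the tunneling on $b$. For every $U\geq0$, the same argument gives $K\le C\eta$, $|K_0|\le C\eta$, and $\|\mathcal LJ\|_\beta^2\le C\eta(1+U)^2$. Equation (11) gives $K-K_0=O(1/U)$.

*Lower bound on the $f$-sum.* Consider the $t=0$ Gibbs state at filling $n$, and let $p$ be its probability of single occupancy. Repulsion makes the doublon probability at most $n^2$. Hence $p\ge n$ and $1-p\ge1-2n$, so $p(1-p)\ge w$.

This state minimizes $U\langle D\rangle-TS$ at filling $n$, where $S$ is the entropy. Call the minimum $F_{\rm at}$. The true free energy is at least $\langle H_t\rangle+F_{\rm at}$.

For an upper bound, cover $\Lambda$ with dimers. A dimer holds one or three atoms with total probability $2p(1-p)$. In each of these two sectors $D$ is constant and the tunneling has eigenvalues $\pm1$. Replacing the uniform state of the sector by its Gibbs state lowers its free energy by $T\ln\cosh\beta$. Tunneling between dimers has zero expectation in the resulting product state. Therefore

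$$-\langle H_t\rangle\ge|\Lambda|\,p(1-p)\,T\ln\cosh\beta\ge c\,\eta w|\Lambda|.$$

This proves the bounds on $K$ in Eq. (5).

We need a similar bound on $K_0$. For $\beta\le1$, expand the Gibbs state in the sum $W$ of all tunneling terms that touch the two sites of $b$. By Hölder's inequality, the $k$th order is at most $(\beta\|W\|)^k/k!$ relative to the unperturbed partition function, for any $U$.

The operator $h_b^0$ commutes with the unperturbed Hamiltonian and has zero unperturbed mean. Its square projects on odd occupation of the bond. Thus

$$\langle h_b^0\rangle=-2\beta p'(1-p')+O(\beta^2),$$

where $p'$ refers to an isolated site at the same chemical potential. By the same expansion, the filling of that site is $n+O(\beta)$, so $p'(1-p')\ge w-O(\beta)$. Hence $K_0\ge c\eta w$ whenever $\beta\le c_1w$, for a small constant $c_1$.

For $\beta>c_1w$ we have $\eta\ge c_1w$, and we use $K_0=K-O(1/U)$ instead. In both cases, Eq. (12) yields

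$$(J,f)\ge c\,\eta w\quad\text{for}\quad U\ge U_0\equiv C/w^2.$$

*Uniform bound.* For $U\ge U_0$, Eqs. (3) and (12) give $\Gamma\le K\rho\le Cw^{-2}/\lambda$. For $U<U_0$, we take $f=J$ in Eq. (3) and obtain

$$\Gamma\le\frac{\|\mathcal LJ\|_\beta^2}{K\lambda}\le\frac{C(1+U_0)^2}{w\lambda}\le\frac{C}{w^5\lambda}.$$

This completes the proof of Eq. (5).

*Strong-coupling limit.* Fix $n$, $T$, and $\lambda$. Below, $o(1)$ denotes a term that vanishes as $U\to\infty$ uniformly in $L$. Both $(J,f)$ and $\|f\|_\beta^2$ equal $K+o(1)$, so Eq. (3) becomes

$$\Gamma\le\frac{\|\mathcal Lf\|_\beta^2}{K\lambda}+o(1).$$

By Eq. (1), $(\mathcal Lf_b,\mathcal Lf_{b'})$ vanishes unless the bonds are close. Hence $\|\mathcal Lf\|_\beta^2\le C\sum_b\|\mathcal Lf_b\|_\beta^2$.

Let $H_t^0$ be the $D$-conserving part of $H_t$, and let $Y_b=[H_t^0,J_{0,b}]$. The difference $\mathcal Lf_b-Y_b$ consists of bounded $D$-changing terms and a term of norm $O(1/U)$. We estimate $\|\mathcal Lf_b\|_\beta^2$ in two ways, as a commutator and as a norm. Equations (1), (10), and (11) give

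$$|\Lambda|\,\|\mathcal Lf_b\|_\beta^2\le\min\{2|J_{0,b}||Y_b|,\ \beta|Y_b|^2\}+o(1).$$

The operators $J_{0,b}$ and $Y_b$, and their adjoints, vanish when all nearby sites are empty. They also vanish when all nearby sites are singly occupied. The bond averages of $|J_{0,b}|^2$ and $|Y_b|^2$ are therefore at most

$$C\min\{n,\ 1-2n+2\langle D\rangle/|\Lambda|\}.$$

Comparing free energies with a doublon-free product state gives $\langle D\rangle/|\Lambda|\le C(1+T)/U$. Since $\min(n,1-2n)\le3w$, we obtain $\|\mathcal Lf\|_\beta^2\le C\eta w+o(1)$. Dividing by $K\ge c\eta w$ proves Eq. (6).

At $n=\frac12$, the bound on $\langle D\rangle$ gives $K_0\to0$, and hence $K\to0$.

## Supplemental Material

Constants now depend on $d$ and $T$, but never on $U$, $z$, or $\lambda\le1$.

### S1. Two-body dynamics

On the infinite lattice, $J$ is conserved for a single atom and for a pair with parallel spins. For an opposite-spin pair, define

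$$Q=\lambda\int_0^\infty d\tau\,e^{-\lambda\tau}[J(\tau)-J]=(\lambda-i\mathcal L)^{-1}\dot J.\tag{S1}$$

Let $Q_P$ be its restriction to total momentum $P$. Let $Q(x,y;x',y')$ be its kernel, with $x,x'$ the spin-up positions. Because $\dot J$ has finite range and propagation has finite speed, this kernel decays exponentially for each $\lambda>0$. Its partial trace is

$$\bar Q(v,u)=\sum_yQ(v,y+u;0,y).$$

Write $\|Q\|_2^2$ for the sum of $|Q|^2$ with one position fixed. We claim that

$$\|Q_P\|\le C,\quad\|Q_P\|_{\rm tr}\le\frac C\lambda,\quad\|Q\|_2^2\le\frac C\lambda,\quad\sup|\bar Q|\le\frac C\lambda,\quad\sum_{u,v}|\bar Q|^2\le\frac C{\lambda^3}.\tag{S2}$$

Set $\Delta=e^{-iH_P\tau}-e^{-i\hat E\tau}$. Let $V$ be the part of $\hat E$ that couples $|0\rangle$ to its orthogonal complement. It has rank at most two and bounded norm. The evolutions under $H_P-V$ and $\hat E-V$ differ only by a phase on $|0\rangle$. Duhamel's formula therefore gives

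$$\|\Delta\|_{\rm tr}\le2+2\tau\|V\|_{\rm tr}\le C(1+\tau),$$

for every $U$. The same bound holds for $\|J(\tau)-J\|_{\rm tr}$. The first three claims follow, since a squared Hilbert–Schmidt norm is at most the operator norm times the trace norm.

Next let $\phi_q$ be a plane wave of unit amplitude in the relative coordinate. The function $\phi_q-|0\rangle$ vanishes at contact, so

$$(H_P-E_q)(\phi_q-|0\rangle)=-(\hat E-E_q)|0\rangle.$$

The right side has bounded norm, which gives $\|\Delta\phi_q\|\le C(1+\tau)$. We also have $\int_q\|\Delta\phi_q\|^2=\|\Delta\|_{\rm HS}^2\le C(1+\tau)$.

With $\Delta'=e^{i\hat E\tau}\Delta$, unitarity reads $\Delta'+\Delta'^\dagger+\Delta'^\dagger\Delta'=0$. The momentum-diagonal element of $J(\tau)-J$ is therefore $\langle\Delta'\phi_q|(J-j_q)|\Delta'\phi_q\rangle$. It follows that

$$\int_q|Q_P(q,q)|\le C/\lambda,\qquad|Q_P(q,q)|\le C/\lambda^2.$$

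Since $\bar Q(v,u)=\int_{P,q}Q_P(q,q)\,e^{iq\cdot v+i(P-q)\cdot u}$, the fourth claim follows directly and the fifth by Parseval's identity.

### S2. Equilibrium correlations

We use Ginibre's path expansion [19], and verify that it converges uniformly in $U\ge0$. It expresses a normal-ordered expectation as a signed sum over partitions of the operators into blocks. Each block has $j$ creators and $j$ annihilators, is balanced in each spin, and contributes a connected function $\gamma_j$. For small $z$,

$$\sup_{x_1}\sum_{x_2,\dots,x_{2j}}e^{{\rm diam}(x_1,\dots,x_{2j})}\,|\gamma_j|\le C_jz^j.\tag{S3}$$

After the term of order $z^j$ is subtracted, the remainder obeys the same bound with $z^{j+1}$.

To see this, recall that $\gamma_j$ is a sum over connected Mayer graphs whose vertices are $j$ open paths and any number of closed paths. Paths of one spin and duration $k\beta$, with a given starting point and $\ell$ jumps, have total absolute weight at most $z^k(2dk\beta)^\ell/\ell!$. The Mayer factor of two paths lies in $[-1,0]$, and it vanishes unless they share a site. For such factors, the tree-graph inequality [20] bounds the sum over connected graphs by the sum over trees of the absolute products.

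Give each path an extra weight $e^{2(\ell+1)}$. The total weight of paths through a given site is then at most

$$C\sum_{k\ge1}z^k\sum_{\ell\ge0}(\ell+1)\,e^{2(\ell+1)}\,\frac{(2dk\beta)^\ell}{\ell!}.$$

This is at most one at some $z=z_1(d,\beta)>0$. Summing each tree from its leaves then costs at most $e^{\ell+1}$ per path. The remaining factors $e^{\ell+1}$ dominate $e^{\rm diam}$.

The series thus converges absolutely at $z_1$, uniformly in $U$ and $L$. Each term contains at least $j$ powers of $z$, which gives Eq. (S3) and the remainder bound. The $\gamma_j$ also converge to translation-invariant limits as $L\to\infty$. In particular,

$$n=zI_0(2\beta)^d+O(z^2),\qquad K=4zI_1(2\beta)I_0(2\beta)^{d-1}+O(z^2).\tag{S4}$$

### S3. Dressed current

Let

$$\hat Q=\sum Q(x,y;x',y')\,c^\dagger_{x\uparrow}c^\dagger_{y\downarrow}c_{y'\downarrow}c_{x'\uparrow}.$$

On states with at most two atoms, $F=J+\hat Q$ solves $(\lambda-i\mathcal L)F=\lambda J$. Truncating a resolvent equation by particle number is familiar from stochastic lattice gases [21]. Here, however, it would leave a three-body residual proportional to $U$. We remove that factor as follows.

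Put $\alpha_\theta(A)=e^{i\theta D}Ae^{-i\theta D}$. Let $A^\theta$ be the sum of one- and two-body operators that agrees with $\alpha_{-\theta}(A)$ on at most two atoms. Define

$$\Phi(A)=\int_0^{2\pi}\frac{d\theta}{2\pi}\,\alpha_\theta(A^\theta).$$

Then $\Phi(A)$ agrees with $A$ on at most two atoms, and it depends only on that restriction. Shifting $\theta$ shows that $[D,\Phi(A)]=\Phi([D,A])$.

In this Supplement we take $f=\Phi(F)$. Using the two-body equation to eliminate $U[D,F]$, we obtain

$$(\lambda-i\mathcal L)f=\lambda J-r,\qquad r=\lambda[J-\Phi(J)]+i[H_t,f]-i\Phi([H_t,\hat Q]).\tag{S5}$$

The residual $r$ depends on $U$ only through $Q$, and it vanishes on at most two atoms.

Since $\alpha_\theta(c^\dagger_{x\sigma})=c^\dagger_{x\sigma}[1+(e^{i\theta}-1)n_{x,-\sigma}]$, normal ordering expresses $f-J$ and $r$ as $\theta$-averages of a bounded number of terms with bounded coefficients. Each term is either a finite-range monomial summed over translations, or has the form

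$$A=\sum_{\mathbf x}Q(\mathbf x)\,\chi(\mathbf x)\,M(\mathbf x).\tag{S6}$$

We call the four positions $\mathbf x=(x,y;x',y')$ *anchors*. The factor $\chi$ is a possibly empty product of Kronecker deltas that fix differences between anchors. The monomial $M$ is normal ordered, with $k$ creators and $k$ annihilators, each at a fixed offset from an anchor.

Normal ordering removes only conjugate pairs, and commuting with $H_t$ only displaces operators. A group of anchors tied by $\chi$ therefore changes $N_\uparrow$ and $N_\downarrow$ exactly as it does in $\hat Q$. A neutral group keeps at least one creator, because its leftmost creator cannot be contracted.

In $r$, the terms with $k\le2$ cancel, so only $k\ge3$ remains. Likewise, $f-J$ equals $\hat Q$ plus terms with $k\ge3$.

In a finite cube we keep the monomials supported in $\Lambda$. This adds boundary monomials of total weight $O(L^{d-1})$ to Eq. (S5). By Eq. (S3) and the decay of $Q$, they contribute nothing per site as $L\to\infty$ at fixed $z$, $U$, and $\lambda$. We take that limit from now on.

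### S4. Size of the many-body terms

We show that every term in S3 obeys

$$\|A-\langle A\rangle\|_\beta^2\le Cz^k\left(\frac1\lambda+\frac z{\lambda^3}\right),\qquad|(J,A)|\le\frac{Cz^k}{\lambda}.\tag{S7}$$

For finite-range terms this follows at once from Eqs. (1) and (S3). Consider a term of the form (S6).

By Eq. (1), it suffices to bound the variance per site of $A$ and of $A^\dagger$, which have the same structure. Normal order $A^\dagger A$ and expand it in blocks. Link two of the eight anchors whenever they share a Kronecker delta or a block.

Each connected component has a translation-invariant weight. By Eq. (S3), this weight is summable over relative positions, with exponential decay. It vanishes unless the component is neutral in each spin.

Call a component *mixed* if it contains anchors of both $A^\dagger$ and $A$. Contributions with no mixed component sum to $|\langle A\rangle|^2$ and cancel. In any other contribution, each factor has at most one unmixed component. By neutrality, that component is $\{x,x'\}$ or $\{y,y'\}$. Summing over its anchors replaces $Q$ by a summable combination of slices of $\bar Q$, whose squared $\ell^2$ norm is at most $C/\lambda^3$.

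The mixed components define a kernel with bounded row and column sums. The Schur test therefore bounds the contribution by the product of the $\ell^2$ norms of the two remaining coefficient functions.

It remains to count powers of $z$. The $k$ creators of $A^\dagger$ and the $k$ annihilators of $A$ are never contracted, so the blocks supply at least $z^k$. An unmixed component of $A$ contains a further uncontracted creator, and one of $A^\dagger$ contains a further uncontracted annihilator. In either case the blocks supply at least $z^{k+1}$. With Eq. (S2), the variance per site is at most

$$C\left(z^k\lambda^{-1}+z^{k+1}\lambda^{-2}+z^{k+1}\lambda^{-3}\right),$$

which proves the first bound.

For the second, use $(J,A)=-i\langle[X,A]\rangle/|\Lambda|$. The commutator multiplies $M$ by its net displacement. This is a sum of displacements within neutral components, and the exponential weight in Eq. (S3) absorbs it. The four anchors form either one component or two pairs. These cases are bounded by $Cz^k\sup|Q|$ and $Cz^k\sup|\bar Q|$, respectively. Equation (S2) completes the proof of Eq. (S7).

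The operators $f$ and $r$ are odd under reflection of the first axis, so their means vanish. For $\lambda^2\ge n$, we conclude that

$$\|f-J\|_\beta^2\le\frac{Cz^2}{\lambda},\qquad\|r\|_\beta^2\le\frac{Cz^3}{\lambda},\qquad|(J,r)|\le\frac{Cz^3}{\lambda}.\tag{S8}$$

### S5. Dissipation rate

The leading term of the two-body density matrix is $z^2e^{-\beta H}$. Applying the argument of S4 to the remainder in Eq. (S3) gives

$$(J,f-J)=z^2(J,Q)_2+O(z^3/\lambda),$$

where

$$(A,A')_2=\int_P\int_0^\beta du\,\mathrm{Tr}\big[e^{-(\beta-u)H_P}A^\dagger e^{-uH_P}A'\big].$$

Here we used $[e^{-\beta H},X]=i\int_0^\beta du\,e^{-(\beta-u)H}Je^{-uH}$.

In the momentum basis, $H_P$ and $J$ are symmetric and $\dot J$ is antisymmetric, so $(J,\dot J)_2=0$. Inserting $\lambda Q=\dot J+i\mathcal LQ$, we find

$$\lambda(J,Q)_2=-(\dot J,Q)_2=-B(\lambda).$$

The integrand of Eq. (7) at each $P$ is nonnegative. By this identity, it is also at most $C\lambda\|Q_P\|_{\rm tr}\le C$. This proves the second part of Eq. (8).

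Let $\tilde f$ and $\tilde r$ be constructed with time reversed, so that $(\lambda+i\mathcal L)\tilde f=\lambda J-\tilde r$. They also obey Eq. (S8). Set $R=(\lambda-i\mathcal L)^{-1}$, whose norm is at most $1/\lambda$. Then $\lambda RJ=f+Rr$ and $\lambda R^\dagger J=\tilde f+R^\dagger\tilde r$. These give the exact identity

$$\lambda\sigma(\lambda)=K+(J,f-J)+\frac{(J,r)+(\tilde f-J,r)+(R^\dagger\tilde r,r)}{\lambda}.$$

By Eq. (S8), the last three terms are $O(z^3/\lambda^2)$, $O(z^{5/2}/\lambda^2)$, and $O(z^3/\lambda^3)$. For $\lambda^2\ge n$, it follows that

$$\lambda\sigma(\lambda)=K-\frac{z^2B(\lambda)}{\lambda}+O\!\left(\frac{z^{5/2}}{\lambda^2}\right).$$

The correction to $K$ has relative size $O(\sqrt z)$, so we may invert. This gives $\Gamma=z^2B/K+O(z^{3/2}/\lambda)$. Equation (S4) then yields Eq. (8).

### S6. Reduction to the $\mathcal T$-matrix

Put $|1\rangle=J|0\rangle$, so that $\dot J=iU(|0\rangle\langle1|-|1\rangle\langle0|)$. Let $\mathcal N_{ab}(E)=\langle a|\delta(E-H_P)|b\rangle$, and let $\mathcal N^0_{ab}$ be its value at $U=0$. The trace in Eq. (7) is

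$$U^2\left[\mathcal N_{00}(E)\mathcal N_{11}(E')+\mathcal N_{11}(E)\mathcal N_{00}(E')-2\mathcal N_{01}(E)\mathcal N_{01}(E')\right].\tag{S9}$$

The corresponding $2\times2$ resolvent matrices satisfy $\mathcal G_{ab}=\mathcal G^0_{ab}+\mathcal G^0_{a0}\mathcal T\mathcal G^0_{0b}$, with $\mathcal G^0_{00}=\mathcal D$.

For almost every $P$, $\mathcal T$ is bounded near the band:

- In $d=2$, $\mathcal N^0_{00}$ is bounded below on the band, and $\mathcal D$ diverges at the band edges.
- In $d\ge3$, $\mathcal D$ is continuous and $\mathrm{Im}\,\mathcal D\ne0$ inside the band. Its edge values are strictly monotone in each $|\cos(P_\alpha/2)|$, so they equal $1/U$ only on a null set.

The functions $\mathcal N^0_{ab}$ have at most logarithmic singularities, so $\mathcal G^0_{ab}$ lies in the Hardy space $H^4$. Hence $\mathcal N_{ab}$ has a square-integrable density on the band.

Outside the band there is at most one bound state. It does not contribute as $\lambda\to0$, because $\dot J$ has zero expectation in it and it is separated from the band.

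The Lorentzian in Eq. (7) can therefore be replaced by $\pi\delta(E-E')$ as $\lambda\to0$. At $E=E'$, Eq. (S9) equals $2U^2\det\mathcal N$.

With $e=(1,0)^{\mathsf T}$ and $\Omega=(1-U\mathcal G^0ee^{\mathsf T})^{-1}$, we have $\mathcal G=\Omega\mathcal G^0$ and $\mathcal N=\Omega\,\mathcal N^0\,\Omega^\dagger$. Since $\det\Omega=(1-U\mathcal D)^{-1}$,

$$2U^2\det\mathcal N=2|\mathcal T|^2\det\mathcal N^0=|\mathcal T|^2\int_{q,q'}\delta(E-E_q)\,\delta(E-E_{q'})\,(j_q-j_{q'})^2 .$$

The uniform bound of S5 allows us to take the limit under the $P$ integral. This proves Eq. (9) and completes the proof of Theorem 2.
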